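\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Adelic limits and integral points]{Adelic limits of multiples of a point and the integral Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cont}{cont}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Harari and Voloch asked whether the Brauer--Manin obstruction explains every failure of the Hasse principle for integral points on affine hyperbolic curves. For elliptic curves minus the origin they disproved a stronger statement, using a curve that does have integer points. We answer the question of existence negatively for Weierstrass equations: infinitely many minimal Weierstrass equations over $\Z$, among them $y^2+xy=x^3+24(4x+1)^2$, have no integer solution and no Brauer--Manin obstruction. The required adelic points are limits of sequences $T+2^{k!}P$. With the same limits, we show that removing three points from an abelian surface with Zariski dense rational points can destroy strong approximation with Brauer--Manin obstruction. We give an exact criterion for powers of an elliptic curve of rank one punctured at rational and torsion points.
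\end{abstract}
\maketitle

\section{Introduction}

Integral points on affine hyperbolic curves resemble rational points on projective curves of genus at least two: both are finite in number, by the theorems of Siegel and Faltings. For projective curves, the Brauer--Manin obstruction is expected to decide whether a rational point exists; see \cite{St07}. We examine the corresponding expectation for the most classical affine hyperbolic curves, those given by a Weierstrass equation.

For a smooth variety $X$ over a number field $K$, let $X(\A_K)^{\Br}$ be the set of adelic points $(x_v)$ such that
\begin{align*}
\sum_v \inv_v \alpha(x_v)=0 \qquad \text{for all } \alpha \in \Br(X).
\end{align*}
Let $\cY \subset \mathbb{A}^2_{\Z}$ be defined by a Weierstrass equation with integer coefficients and nonzero discriminant, and let $Y=E \setminus \{O\}$ be its generic fiber. Following Colliot-Th\'el\`ene and Xu \cite{CTX09}, we put
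\begin{align*}
\cY(\A_{\Z})^{\Br}=\Bigl(Y(\R)\times \prod_p \cY(\Z_p)\Bigr) \cap Y(\A_{\Q})^{\Br}.
\end{align*}
This set contains $\cY(\Z)$. One may ask whether its image in $\prod_p \cY(\Z_p)$ is exactly $\cY(\Z)$. One may also ask for less, namely whether
\begin{align}\label{HP}
\cY(\A_{\Z})^{\Br}\neq \emptyset \quad \Longrightarrow \quad \cY(\Z) \neq \emptyset.
\end{align}

Harari and Voloch \cite{HV10} raised these questions for all affine hyperbolic curves. For rational curves they conjectured a positive answer, which they related to a conjecture of Skolem. For elliptic curves minus the origin they disproved the stronger statement.

\begin{thm}[\cite{HV10}]\label{HV thm}
There is a Weierstrass equation over $\Z$ for which the image of $\cY(\A_{\Z})^{\Br}$ in $\prod_p \cY(\Z_p)$ is strictly larger than $\cY(\Z)$.
\end{thm}

\begin{rmk}
The adelic points in Theorem \ref{HV thm} are limits of multiples of an integer point, so the construction gives no information on \eqref{HP}. One can remove the integer points by imposing congruence conditions, but the resulting model is no longer given by a Weierstrass equation.
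\end{rmk}

To our knowledge, \eqref{HP} has remained undecided for Weierstrass equations. We show that it fails infinitely often, even for minimal equations of semistable curves. No hypothesis on Tate--Shafarevich groups is needed.

\begin{thm}\label{main1}
There are infinitely many pairwise non-isomorphic semistable elliptic curves over $\Q$ having a global minimal Weierstrass equation for which
\begin{align*}
\cY(\A_{\Z})^{\Br}\neq \emptyset \qquad \text{and} \qquad \cY(\Z)=\emptyset.
\end{align*}
One such equation is
\begin{align}\label{example}
y^2+xy=x^3+24(4x+1)^2.
\end{align}
\end{thm}

The construction also applies to strong approximation. Let $S$ be a finite set of places of $K$ containing the set $S_\infty$ of archimedean places. We say that $X$ satisfies {\it strong approximation with Brauer--Manin obstruction off $S$} if $X(K)$ is dense in the projection of $X(\A_K)^{\Br}$ to the adelic points outside $S$. Wittenberg \cite{Wi18} asked whether strong approximation survives the removal of a closed subset of codimension at least two. Cao, Liang and Xu \cite{CLX19} studied the version with Brauer--Manin obstruction. They found that it can fail for the product of an elliptic curve of positive rank and an abelian variety of rank zero, and Liang \cite{Li20} determined which sets of torsion points may be removed from such a product. In these examples the rational points are not Zariski dense. We treat a case in which they are.

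Let $E/K$ be an elliptic curve of rank one, let $n \geq 2$, and put $A=E^n$. Let $Z \subset A$ be a finite closed subset, identified with its set of geometric points, such that
\begin{align*}
Z \subset A(K)+A(\overline{K})_{\rm tor},
\end{align*}
and put $U=A \setminus Z$. Only finitely many differences $z-a$ with $z \in Z$ and $a \in A(K)$ are torsion. We fix an integer $m \geq 1$ that kills them all. For $u \in (\Z/d\Z)^n$ and $T \in E[d]$, we write $uT=(u_1T, \dots, u_nT)$. For $d \mid m$ and $a \in U(K)$, we call $u \in (\Z/d\Z)^n$ {\it clear at $a$} if $u$ has order $d$ and
\begin{align*}
(a+uE[d]) \cap Z=\emptyset.
\end{align*}
In particular, the unique vector modulo $1$ is clear at $a$.

\begin{thm}\label{main2}
With this notation, consider the following condition.
\begin{itemize}
\item[(C)] For every $a \in U(K)$ and every factorization $m=dd'$ with $\gcd(d,d')=1$, each vector modulo $d$ that is clear at $a$ lifts to a vector modulo $m$ that is clear at $a$.
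\end{itemize}
\begin{enumerate}
\item If {\rm (C)} fails, then there is no finite set $S$ off which $U$ satisfies strong approximation with Brauer--Manin obstruction.
\item If {\rm (C)} holds and the Tate--Shafarevich group of $E$ is finite, then $U$ satisfies strong approximation with Brauer--Manin obstruction off $S_\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor purity}
Keep the hypotheses of Theorem \ref{main2}, and assume that the Tate--Shafarevich group of $E$ is finite.
\begin{enumerate}
\item If $\#Z<2^n-1$, then $U$ satisfies strong approximation with Brauer--Manin obstruction off $S_\infty$.
\item If $T \in E(K)$ has order two and $Z$ consists of the $2^n-1$ points $uT$ with $0 \neq u \in (\Z/2\Z)^n$, then $U$ fails this property off every finite set. The same is true for $Z=A[\ell] \setminus \{O\}$, where $\ell$ is any prime.
\end{enumerate}
\end{cor}

For instance, the curve $E : y^2=x^3-2x$ over $\Q$ has analytic rank one \cite{Cr97}. By the theorems of Gross--Zagier and Kolyvagin, it has rank one and finite Tate--Shafarevich group. Thus, unconditionally, $E \times E$ has Zariski dense rational points and satisfies strong approximation with Brauer--Manin obstruction, while the complement of $(T,O)$, $(O,T)$ and $(T,T)$, with $T=(0,0)$, does not.

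Both theorems come from the same observation. For a rational point $P$, the sequence $2^{k!}P$ converges at every finite place to the prime-to-$2$ component of $P$. Adding a point $T$ of order two gives an adelic point that is integral at every odd prime, whatever the denominator of $P$ may be. At the prime $2$, the point $T$ may be non-integral, but the $3$-primary component of $P$ can restore integrality. Two non-integral points thus produce an integral adelic point, and the Brauer group cannot exclude a limit of rational points.

Section 2 introduces these limits and relates them to the Brauer--Manin pairing. In Section 3, we construct a family of curves whose integer points are controlled by a factorization, and we prove Theorem \ref{main1}. In Section 4, we prove Theorem \ref{main2} and Corollary \ref{cor purity}. Our results leave open the conjecture of Harari and Voloch for rational curves, and they do not concern Wittenberg's question for simply connected varieties.

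\vspace{10pt}
\noindent
\textsc{Notation:}~ The letters $p$ and $\ell$ denote primes. A profinite abelian group is regarded as a module over $\Zh=\prod_\ell \Z_\ell$, and $\eta_\ell$ denotes the $\ell$-component of $\eta \in \Zh^n$. We write $\A_K^f$ for the finite adeles of $K$. For a minimal Weierstrass equation over $\Z_p$, we write $E_0(\Q_p)$ for the group of points with nonsingular reduction and $E_1(\Q_p)$ for the kernel of reduction. The latter is a pro-$p$ group, and
\begin{align}\label{integral}
\cY(\Z_p)=E(\Q_p) \setminus E_1(\Q_p);
\end{align}
see \cite[VII \S 2]{AEC}.

\section{Adelic limits of rational points}

In this section, $A$ is an arbitrary abelian variety over a number field $K$.

\subsection{The limits}

Let $v$ be a place of $K$ above $p$. The group $A(K_v)$ is profinite and has an open subgroup isomorphic to a power of $\Z_p$. For $P \in A(K)$ and $\eta \in \Zh$, we therefore have a point $\eta P \in A(K_v)$. As $v$ varies, these form a point of $A(\A_K^f)=\prod_{v \nmid \infty}A(K_v)$ lying in the closure of $\Z P$.

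\begin{dfn}
For a positive integer $q$, we put
\begin{align*}
\varepsilon_q=\lim_{k \to \infty} q^{k!} \in \Zh.
\end{align*}
Its $\ell$-component is $0$ if $\ell \mid q$ and $1$ otherwise. Hence $\varepsilon_qP=\lim_k q^{k!}P$ is the prime-to-$q$ component of $P$ in each group $A(K_v)$.
\end{dfn}

\begin{rmk}\label{rmk torsion}
(1) The prime-to-$p$ part of $A(K_v)$ is finite, and its $p$-part is a finitely generated $\Z_p$-module. So if $P$ has infinite order, then $\eta P \in A(K_v)$ is torsion if and only if $\eta_p=0$.

(2) For an elliptic curve with good reduction at $v$, and a point $P$ whose reduction has order prime to $p$, the torsion point $\varepsilon_pP$ is the Teichm\"uller lift of the reduction of $P$. This description of the lift as a limit is \cite[Proposition 10]{Si05}; see also \cite[Section 3.2]{KK26}. We use a single such limit at all finite places simultaneously.
\end{rmk}

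\subsection{The Brauer--Manin pairing}

The following proposition is standard. For curves it also underlies Theorem \ref{HV thm}.

\begin{prop}\label{closure}
Let $U \subset A$ be open. Suppose that $A \setminus U$ has codimension at least two, or that $A$ is an elliptic curve and $U=A \setminus \{O\}$. Let $\overline{A(K)}$ be the closure of $A(K)$ in $A(\A_K^f)$.
\begin{enumerate}
\item Every point of $U(\A_K^f) \cap \overline{A(K)}$ is the finite part of a point of $U(\A_K)^{\Br}$.
\item If the Tate--Shafarevich group of $A$ is finite, then the finite part of every point of $U(\A_K)^{\Br}$ lies in $\overline{A(K)}$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textup{(1)} The restriction $\Br(A) \to \Br(U)$ is surjective. In the first case this is purity. In the second case, the reciprocity law for residues on a projective curve shows that a class unramified outside the rational point $O$ is also unramified at $O$. (See \cite[Chapter 3]{CTS21} for both facts.)

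Let $Q_k \in A(K)$ converge to the given point $(x_v)_{v \nmid \infty}$. After passing to a subsequence, we may assume that for each $v \mid \infty$ all the $Q_k$ lie in one connected component of $A(K_v)$. Choose $x_v \in U(K_v)$ in that component. For $\alpha \in \Br(A)$, the function $\inv_v \alpha$ is locally constant on $A(K_v)$. Since $A$ is proper, it vanishes identically for almost all $v$. Hence, for large $k$,
\begin{align*}
\sum_v \inv_v \alpha(x_v)=\sum_v \inv_v \alpha(Q_k)=0.
\end{align*}

\medskip
\noindent\textup{(2)} We have $U(\A_K)^{\Br} \subset A(\A_K)^{\Br}$. When the Tate--Shafarevich group is finite, the projection of $A(\A_K)^{\Br}$ to $A(\A_K^f)$ equals $\overline{A(K)}$; see \cite{Wa96} and \cite{Ha08}.
\end{proof}

\section{Weierstrass equations without integer points}

Let $s$ and $\beta$ be positive integers with $s$ odd, and put $\gamma=16\beta-s^2$. We consider the Weierstrass equation
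\begin{align}\label{family}
y^2+sxy=x^3+\beta(4x+s^2)^2.
\end{align}
Its invariants are
\begin{align}\label{invariants}
\Delta=s^8\beta\gamma, \qquad c_4=s^4+256\beta\gamma.
\end{align}
As $\gamma$ is odd, we have $\Delta \neq 0$. With $X=4x+s^2$, the equation can be written as
\begin{align}\label{square}
(2y+sx)^2=X(x^2+4\beta X).
\end{align}
In particular, $T=(-s^2/4,\, s^3/8)$ is a rational point of order two.

\subsection{An integral adelic point}

\begin{prop}\label{adelic point}
Suppose that $\gcd(s,\beta)=1$, that $\beta \equiv 8 \bmod 16$, and that $25s^2+441\beta=w^2$ for an integer $w$. Then \eqref{family} is a global minimal equation of a semistable elliptic curve $E$, and $\cY(\A_{\Z})^{\Br} \neq \emptyset$.
\end{prop}

\begin{proof}
Since $s$ is prime to $2\beta\gamma$, the integers $\Delta$ and $c_4$ in \eqref{invariants} are coprime. This gives minimality and semistability.

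For $x=10s^2/9$ we have $X=(7s/3)^2$ and $x^2+4\beta X=(2sw/9)^2$. By \eqref{square}, we obtain the rational point
\begin{align*}
P=\left(\frac{10s^2}{9},\ \frac{s^2(7w-15s)}{27}\right).
\end{align*}
We put
\begin{align*}
R=T+\varepsilon_2P=\lim_{k \to \infty}\,(T+2^{k!}P) \in \prod_p E(\Q_p).
\end{align*}
By \eqref{integral} and Proposition \ref{closure}(1), it suffices to show that no component of $R$ lies in $E_1(\Q_p)$.

Let $p$ be odd. The $2$-primary component of $R$ in $E(\Q_p)$ is $T \neq O$. Hence $R$ does not lie in the pro-$p$ group $E_1(\Q_p)$.

Let $p=2$. The reduction of \eqref{family} is $y(y+x)=x^3$, so $E$ has split multiplicative reduction, with node $(0,0)$. Since $v_2(\Delta)=3$, the group $E(\Q_2)/E_0(\Q_2)$ has order $3$ by \cite[VII Theorem 6.1]{AEC}. The coordinate $x(P)$ lies in $2\Z_2$, so $P$ reduces to the node and has nonzero image in this group. Thus the $3$-primary component of $P$ in $E(\Q_2)$ is nonzero. It is also the $3$-primary component of $R$, and therefore $R$ does not lie in the pro-$2$ group $E_1(\Q_2)$.
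\end{proof}

\subsection{Integer points}

The next lemma combines a $2$-descent with Runge's method. It requires no knowledge of the Mordell--Weil group.

\begin{lem}\label{keylem}
Suppose that $\beta$ is even, that $\gamma>0$, and that $s$ is either $1$ or a prime congruent to $3$ modulo $8$. If \eqref{family} has an integer solution, then there are factorizations $\beta=bb'$ and $\gamma=cc'$ into positive integers such that
\begin{align}\label{F}
4(bc+b'c')-16\beta-\gamma=(c-4b')(4b-c')
\end{align}
is a perfect square.
\end{lem}

\begin{proof}
Let $(x,y)$ be an integer solution. If $x$ were odd, then \eqref{family} would give $y^2+y \equiv 1 \bmod 2$. Hence $x$ is even and $X \equiv 1 \bmod 8$.

A prime that divides $X$ but not $s$ divides neither $x$ nor $x^2+4\beta X$. By \eqref{square}, it occurs in $X$ to an even power. Thus $X$ is an odd square multiplied by one of $\pm 1, \pm s$. Of these multipliers only $1$ is congruent to $1$ modulo $8$, so $X$ is a nonzero square. It follows that $x^2+4\beta X=t^2$ for an integer $t$, that is,
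\begin{align*}
(x+8\beta-t)(x+8\beta+t)=4\beta\gamma.
\end{align*}
The two factors have the same parity, so both are even. They are positive, since their product is positive and $x+8\beta>8\beta-s^2/4>0$. We may therefore write them as $2bc$ and $2b'c'$ with $bb'=\beta$ and $cc'=\gamma$. Then $x+8\beta=bc+b'c'$, and the square $X$ equals
\begin{align*}
4(bc+b'c')-32\beta+s^2=4(bc+b'c')-16\beta-\gamma.
\end{align*}
The identity \eqref{F} follows by expanding its right-hand side.
\end{proof}

Note that \eqref{F} is unchanged when $(b,c)$ and $(b',c')$ are interchanged.

\subsection{Proof of Theorem \ref{main1}}

To limit the possible factorizations, we make the factors of the discriminant prime. This use of prime values of linear forms is familiar from work on rational points, such as \cite{HSW14}. We need two known results.

\begin{thm}[Green--Tao--Ziegler \cite{GT10,GT12,GTZ12}]\label{GTZ}
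Let $\psi_1, \dots, \psi_r : \Z^2 \to \Z$ be affine linear forms whose linear parts are pairwise non-proportional and are all positive at some point of $\R^2$. Suppose that no prime divides all the values of $\psi_1 \cdots \psi_r$. Then, for large $N$, the $\psi_i$ are simultaneously prime at $\gg N^2/(\log N)^r$ integer points of $[-N,N]^2$.
\end{thm}

\begin{thm}[Cohen; see {\cite[Chapter 13]{Se97}}]\label{thin}
If $F \in \Z[g,h]$ is not a square in $\Q[g,h]$, then $F$ takes a square value at only $O(N^{3/2}\log N)$ integer points of $[-N,N]^2$.
\end{thm}

We define linear forms in two variables $g,h$ by
\begin{gather*}
L_1=g, \qquad L_2=2g-5h, \qquad L_3=h, \qquad L_4=928g-2401h,\\
s=49h-16g, \qquad w=116g-245h,
\end{gather*}
and we put $\beta=8L_1L_2$. A direct computation gives
\begin{align}\label{identities}
\gamma=16\beta-s^2=L_3L_4, \qquad w^2-25s^2=98L_2 \cdot 36L_1=441\beta.
\end{align}

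\begin{lem}\label{nonsquare}
Let $b=2^{e_0}L_1^{e_1}L_2^{e_2}$ and $c=L_3^{e_3}L_4^{e_4}$, where $0 \leq e_0 \leq 3$ and $e_1, \dots, e_4 \in \{0,1\}$. Put $b'=\beta/b$ and $c'=\gamma/c$. Then the polynomial $F \in \Z[g,h]$ given by \eqref{F} is not a square in $\Q[g,h]$.
\end{lem}

\begin{proof}
The degrees of $bc$ and $b'c'$ add up to $4$. If they are different, then the homogeneous part of $F$ of highest degree is a constant times a product of three or four pairwise non-proportional linear forms. Hence $F$ is not a square.

Suppose that both degrees are $2$. By symmetry we may assume that $L_3$ divides $c$. If $c=L_3L_4$, then $b=2^{e_0}$, $c'=1$, and $L_1$ divides $b'$. In this case
\begin{align*}
F(0,1)=-2401(4b-1)<0.
\end{align*}
If $c=L_3$, then $c'=L_4$ and
\begin{align*}
F(1,0)=128\bigl(29\,b'(1,0)-2\bigr), \qquad b'(1,0) \in \{1,2,4,8,16\}.
\end{align*}
The five possible values are $8^2 \cdot 54$, $16^2 \cdot 28$, $16^2 \cdot 57$, $16^2 \cdot 115$ and $16^2 \cdot 231$. In each case $F$ takes a value that is not a rational square.
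\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We first treat \eqref{example}, for which $s=1$, $\beta=24$ and $\gamma=383$. Since $25+441 \cdot 24=103^2$, Proposition \ref{adelic point} applies. As $383$ is prime, we may assume by symmetry that $c=383$ and $c'=1$ in Lemma \ref{keylem}. For $b=1,2,3,4,6,8,12,24$, the values of \eqref{F} are
\begin{align*}
861,\quad 2345,\quad 3861,\quad 5385,\quad 8441,\quad 11501,\quad 17625,\quad 36005.
\end{align*}
None is a square, so \eqref{example} has no integer solution.

For the infinite family, we substitute $h=8h'+3$ and apply Theorem \ref{GTZ} to $L_1,L_2,L_3,L_4,s$ as functions of $(g,h')$. Their linear parts are pairwise non-proportional. At $(g,h)=(3,1)$ the five forms take the values $3,1,1,383,1$. This verifies the positivity condition, and also the local condition at every prime other than $3$ and $383$. For those two primes we use $(g,h)=(1,-1)$, where the values are $1,7,-1,3329,-65$. We obtain $\gg N^2/(\log N)^5$ pairs $(g,h') \in [-N,N]^2$ at which all five forms are prime.

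We discard the $O(N)$ pairs at which $L_1$ or $L_2$ equals $2$ or $s$. We also discard the pairs at which one of the finitely many polynomials of Lemma \ref{nonsquare} takes a square value. By Theorem \ref{thin}, there are $O(N^{3/2}\log N)$ of these. Hence infinitely many pairs remain as $N \to \infty$.

Take one of the remaining pairs. We have $\beta \equiv 8 \bmod 16$ and $\gcd(s,\beta)=1$, so Proposition \ref{adelic point} applies by \eqref{identities}. Moreover, $\gamma>0$ and $s \equiv h \equiv 3 \bmod 8$. Since the $L_i$ are prime, all factorizations of $\beta$ and $\gamma$ into positive integers are specializations of those in Lemma \ref{nonsquare}. Lemma \ref{keylem} now shows that $\cY(\Z)=\emptyset$. Finally, the minimal discriminant satisfies $\Delta \geq 8gh$ and is therefore unbounded, so the curves fall into infinitely many isomorphism classes.
\end{proof}

\section{Application to punctured powers of an elliptic curve}

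In this section, we use the notation of Theorem \ref{main2}. We choose $P$ with $E(K)=\Z P \oplus E(K)_{\rm tor}$, and for $\eta \in \Zh^n$ we write $\eta P$ for the point of $A(\A_K^f)$ whose coordinates are the corresponding multiples of $P$.

Put $L=K(E[m])$, so that $Z \subset A(L)$. Let $S_0$ consist of the archimedean places, the places of bad reduction and the places dividing $m$. For $v \notin S_0$, let $r_v$ be the order of the reduction of $P$. We say that $x_v \in A(K_v)$ {\it meets} a subset of $Z$ if it is congruent to a point of that subset modulo some place $w \mid v$ of $L$. A point $(x_v) \in \prod_{v \nmid \infty} U(K_v)$ belongs to $U(\A_K^f)$ if and only if it meets $Z$ at only finitely many places.

\subsection{Congruences with torsion points}

\begin{lem}\label{Siegel}
Let $S$ be a finite set of places of $K$ containing $S_\infty$.
\begin{enumerate}
\item Let $T$ be a point of $E$ over a finite extension $K'/K$. For every sufficiently large integer $j$, there is a place $w$ of $K'$, not above $S \cup S_0$, such that $jP \equiv T \bmod w$.
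\item The map $\Zh^n \times A(K)_{\rm tor} \to \prod_{v \notin S}A(K_v)$ given by $(\eta,t) \mapsto \eta P+t$ is a homeomorphism onto the closure of $A(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
\noindent\textup{(1)} Enlarge $S$ so that it contains $S_0$ and $E$ has a smooth Weierstrass equation outside $S$. The points $jP-T$ are distinct. By Siegel's theorem \cite[IX Corollary 3.2.1]{AEC}, only finitely many of them are integral at all places not above $S$.

\medskip
\noindent\textup{(2)} The map is a continuous homomorphism from a compact group in which $\Z^n \times A(K)_{\rm tor}$ is dense, so it suffices to prove injectivity. Applying (1) to a point of order $N$, after adding the places dividing $N$ to $S$, we see that every positive integer $N$ divides some $r_v$ with $v \notin S$. Suppose that $\eta P+t=O$, and let $e$ be the order of $t$. Then $e\eta \equiv 0 \bmod r_v$ for all $v \notin S \cup S_0$. Hence $\eta=0$, and then $t=O$.
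\end{proof}

\begin{dfn}
Let $\eta \in \Zh^n$. Whenever $\eta_\ell \neq 0$, write $\eta_\ell=\ell^{e_\ell}u_\ell$ with $u_\ell \in \Z_\ell^n \setminus \ell\Z_\ell^n$, and call $u_\ell$ the {\it primitive part} of $\eta_\ell$.

(1) The {\it content} $\cont(\eta)$ is $\prod_\ell \ell^{e_\ell}$ if every $\eta_\ell$ is nonzero and almost all $e_\ell$ vanish. Otherwise it is $\infty$.

(2) Let $d(\eta)$ be the largest divisor of $m$ such that $\eta_\ell \neq 0$ for all $\ell \mid d(\eta)$. The {\it direction} $u(\eta) \in (\Z/d(\eta)\Z)^n$ is the vector determined by the $u_\ell$ with $\ell \mid d(\eta)$.
\end{dfn}

Note that $d(\eta)$ is prime to $m/d(\eta)$, and that $u(\eta)$ has order $d(\eta)$.

\begin{lem}\label{meeting}
Let $\eta \in \Zh^n$, and put $d=d(\eta)$ and $u=u(\eta)$.
\begin{enumerate}
\item Let $v \notin S_0$, $w \mid v$ and $z \in A[m]$. If $\eta P \equiv z \bmod w$, then $z \in uE[d]$. If moreover $\cont(\eta)$ is finite, then $r_v$ divides $m\cont(\eta)$.
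\item Let $v \mid p$ be any finite place. If $\eta P \in A(K_v)$ is killed by $m$, then $\eta_p=0$ and $\eta P \in uE[d]$.
\item For every finite set $S \supset S_0$ there is a number $H(S)$, independent of $\eta$, with the following property. If $H(S) \leq \cont(\eta) \leq \infty$, then each $z \in uE[d]$ is congruent to $\eta P$ modulo some place of $L$ not above $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be an element of a profinite abelian group $G$ such that $m\eta R=0$ in $G^n$, and let $R_\ell$ be its $\ell$-primary component. The $\ell$-primary component of $\eta R$ is zero if $\eta_\ell=0$, and is $u_\ell(\ell^{e_\ell}R_\ell)$ otherwise. In the second case $m$ kills $\ell^{e_\ell}R_\ell$, because $u_\ell$ has a unit coordinate. It follows that $\eta R \in uG[d]$.

Applying this to $G=E(K_v)$ and using Remark \ref{rmk torsion}(1), we obtain (2). Applying it to the reduction of $E$ at $v$, we obtain the first assertion of (1), since reduction modulo $w$ is bijective on $m$-torsion. The second assertion follows from $m\eta \equiv 0 \bmod r_v$.

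For (3), choose $H(S)$ so that Lemma \ref{Siegel}(1) holds for all $j \geq H(S)$ and all $T \in E[m]$. By the assumption on the content, there is an integer $j \geq H(S)$ such that $\eta=j\eta'$ with $\eta' \in \Zh^n$, and $v_\ell(j)=e_\ell$ for all $\ell \mid d$. Modulo $d$, the vector $\eta'$ is a unit multiple of $u$. Hence $z=\eta'T$ for some $T \in E[d]$. At a place $w$ not above $S$ with $jP \equiv T$, we have $\eta P \equiv \eta'T=z$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Condition (C) and the conclusions of the theorem are invariant under translating $Z$ by a point of $A(K)$. By the choice of $m$, there is a finite set $C \subset \Z^n$ such that
\begin{align*}
Z=\bigsqcup_{c \in C}Z_c, \qquad Z_c \subset cP+A[m].
\end{align*}
To decide whether $\eta P$ meets $Z_c$, we apply Lemma \ref{meeting} to $\eta-c$.

\begin{proof}[Proof of Theorem \ref{main2}]
\noindent\textup{(1)} After a translation, we may assume that (C) fails at $a=O$. Thus $m=dd'$ with $\gcd(d,d')=1$, and some vector $u$ modulo $d$ is clear at $O$ but has no clear lift modulo $m$. In particular $d'>1$. Choose a lift $\tilde{u} \in \Z^n \setminus (C \cup \{0\})$ of $u$, and put
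\begin{align*}
\xi=\varepsilon_{d'}\tilde{u}, \qquad x=\xi P=\lim_{k \to \infty}(d')^{k!}\,\tilde{u}P.
\end{align*}

We first show that $x \in U(\A_K^f)$. We have $d(\xi)=d$ and $u(\xi)=u$. Since $u$ is clear at $O$, Lemma \ref{meeting}(1) and (2) show that $x$ meets $Z \cap A[m]$ at no place outside $S_0$, and that no $x_v$ lies in this set. For $0 \neq c \in C$, each $\ell$-component of $\xi-c$ is one of the nonzero integer vectors $-c$ and $\tilde{u}-c$. Hence $\cont(\xi-c)$ is finite. By the same lemma, no $x_v$ lies in $Z_c$, and $x$ meets $Z_c$ only at places where $r_v$ divides a fixed integer. There are finitely many such places, as $P$ has infinite order. So $x \in U(\A_K^f)$, and by Proposition \ref{closure}(1) it is the finite part of a point of $U(\A_K)^{\Br}$.

Let $S \supset S_\infty$ be finite, and let $S' \supset S \cup S_0$ be a finite set outside which $x$ does not meet $Z$. Choose $k$ with $(d')^k \geq H(S')$, and choose a multiple $M$ of $d(d')^k$ such that $\xi \not\equiv 0 \bmod M$. Suppose that $y \in U(K)$ is sufficiently close to $x$ in the adelic topology outside $S$. Then $y$ does not meet $Z$ outside $S'$, and by Lemma \ref{Siegel}(2) we have $y=\eta P$ with $\eta \in \Z^n$ and $\eta \equiv \xi \bmod M$.

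It follows that $\eta \neq 0$, that $(d')^k$ divides $\cont(\eta)$, and that $u(\eta)$ is a vector of order $m$ lifting $u$. This lift is not clear at $O$, so $u(\eta)E[m]$ contains a point of $Z$. By Lemma \ref{meeting}(3), $y$ meets $Z$ outside $S'$, a contradiction.

\medskip
\noindent\textup{(2)} Let $x$ be the finite part of a point of $U(\A_K)^{\Br}$. By Proposition \ref{closure}(2) and Lemma \ref{Siegel}(2), we may assume after a translation that $x=\xi P$ with $\xi \in \Zh^n$. Let $S \supset S_0$ be any finite set outside which $x$ does not meet $Z$, and let $M$ be any positive integer. It suffices to find $\eta \in \Z^n$ such that $\eta \equiv \xi \bmod M$ and $\eta P$ does not meet $Z$ outside $S$.

Let $C'$ be the set of $c \in C$ for which $\cont(\xi-c)$ is finite. We may assume that $M$ is divisible by $m$, and by $m\cont(\xi-c)^2$ for every $c \in C'$. For $c \in C \setminus C'$, Lemma \ref{meeting}(3) shows that
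\begin{align*}
\bigl(cP+u(\xi-c)E[d(\xi-c)]\bigr) \cap Z=\emptyset.
\end{align*}
Thus $cP \in U(K)$, and $u(\xi-c)$ is clear at $cP$. By (C), it lifts to a vector $u_c$ modulo $m$ that is clear at $cP$.

For each prime $\ell \mid M$, consider the set of $\zeta \in \Z_\ell^n \setminus C$ such that
\begin{itemize}
\item $\zeta \equiv \xi_\ell \bmod M\Z_\ell$,
\item for every $c \in C \setminus C'$, the primitive part of $\zeta-c$ is congruent to $u_c$ modulo $m\Z_\ell$.
\end{itemize}
This set is open. If $\xi_\ell \notin C$, it contains $\xi_\ell$. If $\xi_\ell=c_0 \in C$, then $c_0 \notin C'$, and the set contains $c_0+\ell^k\tilde{u}$ for large $k$, where $\tilde{u} \in \Z_\ell^n$ is a primitive vector congruent to $u_{c_0}$ modulo $m\Z_\ell$. Hence there is a residue class in $\Z^n$, modulo a power of $M$, all of whose elements lie in these sets for every $\ell \mid M$.

We claim that this class contains a vector $\eta \notin C$ such that
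\begin{align}\label{sieve}
\eta \not\equiv c \bmod \ell \qquad \text{for all } c \in C' \text{ and all } \ell \nmid M.
\end{align}
For the primes $\ell \nmid M$ with $\ell \leq \#C$, we impose $\eta \equiv \xi_\ell \bmod \ell$. This gives \eqref{sieve} at these primes, since they do not divide $\cont(\xi-c)$. We then choose the first coordinate $\eta^{(1)}$ subject to all the congruences imposed so far, and different from $c^{(1)}$ for every $c \in C$. Now \eqref{sieve} can fail only at the finitely many primes $\ell \nmid M$ with $\ell>\#C$ that divide some $\eta^{(1)}-c^{(1)}$. As $n \geq 2$, the Chinese remainder theorem lets us choose $\eta^{(2)}$ incongruent to every $c^{(2)}$ modulo these primes. This proves the claim.

Let $c \in C \setminus C'$. Then $u(\eta-c)=u_c$ is clear at $cP$, so by Lemma \ref{meeting}(1) the point $\eta P$ does not meet $Z_c$ outside $S_0$.

Let $c \in C'$. The congruence modulo $M$ and \eqref{sieve} give $\cont(\eta-c)=\cont(\xi-c)$. If $\eta P$ meets $Z_c$ at $v \notin S_0$, then $r_v$ divides $M$ by Lemma \ref{meeting}(1). In that case $\eta P$ and $x$ have the same reduction at $v$, and so $v \in S$. Thus $\eta$ has the required properties.
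\end{proof}

\begin{proof}[Proof of Corollary \ref{cor purity}]
\noindent\textup{(1)} We verify (C). Let $m=dd'$ with $\gcd(d,d')=1$, and let $u_0$ be a vector modulo $d$ that is clear at $a$. Suppose that $z-a=uT$, where $z \in Z$, $u$ has order $m$ and $T \in E[m]$. Then $T$ and $z-a$ have the same order $e$. If a prime $\ell$ divides $e$, the point $(e/\ell)(z-a)$ determines the line spanned by $u$ in $(\Z/\ell\Z)^n$.

Each $z \in Z$ therefore singles out at most one line modulo each prime $\ell \mid d'$. There are at least $2^n-1$ lines, so we can choose a lift $u$ of $u_0$, of order $m$, that spans none of the lines singled out. If $z-a=uT$ for this $u$, then the order of $T$ is prime to $d'$. Hence $T \in E[d]$, which contradicts the clearness of $u_0$.

\medskip
\noindent\textup{(2)} Put $\ell=2$ in the first case. In both cases $O \in U(K)$ and $\ell \mid m$, and $uE[\ell]$ contains a point of $Z$ for every $u$ of order $m$. Thus (C) fails for $a=O$ and $d=1$, and Theorem \ref{main2}(1) applies.
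\end{proof}

\begin{thebibliography}{HSW14}

\bibitem[CLX19]{CLX19}
Y.~Cao, Y.~Liang and F.~Xu, \emph{Arithmetic purity of strong approximation for homogeneous spaces}, J. Math. Pures Appl. \textbf{132} (2019), 334--368.

\bibitem[CTS21]{CTS21}
J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTX09]{CTX09}
J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[Cr97]{Cr97}
J.~E.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[GT10]{GT10}
B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem[GT12]{GT12}
B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.

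\bibitem[GTZ12]{GTZ12}
B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem[Ha08]{Ha08}
D.~Harari, \emph{Le d\'efaut d'approximation forte pour les groupes alg\'ebriques commutatifs}, Algebra Number Theory \textbf{2} (2008), 595--611.

\bibitem[HV10]{HV10}
D.~Harari and J.~F.~Voloch, \emph{The Brauer--Manin obstruction for integral points on curves}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 413--421.

\bibitem[HSW14]{HSW14}
Y.~Harpaz, A.~N.~Skorobogatov and O.~Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. \textbf{150} (2014), 2095--2111.

\bibitem[KK26]{KK26}
Y.~Katagiri and S.~Kobayashi, \emph{$p$-adic properties of division polynomials and algebraic sigma functions}, arXiv:2609.07024.

\bibitem[Li20]{Li20}
Y.~Liang, \emph{Approximation forte sur un produit de vari\'et\'es ab\'eliennes \'epoint\'e en des points de torsion}, Proc. Amer. Math. Soc. \textbf{148} (2020).

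\bibitem[Se97]{Se97}
J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Si05]{Si05}
J.~H.~Silverman, \emph{$p$-adic properties of division polynomials and elliptic divisibility sequences}, Math. Ann. \textbf{332} (2005), 443--471.

\bibitem[Si09]{AEC}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[St07]{St07}
M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[Wa96]{Wa96}
L.~Wang, \emph{Brauer--Manin obstruction to weak approximation on abelian varieties}, Israel J. Math. \textbf{94} (1996), 189--200.

\bibitem[Wi18]{Wi18}
O.~Wittenberg, \emph{Rational points and zero-cycles on rationally connected varieties over number fields}, Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. \textbf{97.2}, Amer. Math. Soc., 2018, 597--635.

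\end{thebibliography}

\end{document}
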